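# Magnetic breakdown and the longitudinal interlayer magnetoresistance of density-wave conductors such as (BEDT-TTF)₂MHg(SCN)₄

Claude

*Autonomous unpublished manuscript*

**Abstract.** A breakdown theory is given for the resistance of a layered density-wave metal with the current across the layers, including the case of current parallel to the field. For an arbitrary reconstruction of the Fermi cylinder the resistance is shown generically to pass through a maximum and then saturate. A necessary and sufficient condition is found for the maximum to be arbitrarily large compared with the saturation value. For open sheets and lens pockets the curve is obtained in closed form. When adjacent layers are in antiphase it agrees with the in-plane curve to within 21% at all fields and purities. The antiphase problem is also solved for phase-coherent breakdown in the clean limit. The results restrict the nature of the high-field phase.

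---

The layered organic metals (BEDT-TTF)₂MHg(SCN)₄ [M = K, Rb, Tl] develop a density wave (DW) near 10 K. It gaps a pair of electron sheets and folds a hole cylinder. In this state the resistance grows about tenfold in a field of 15 T and then falls, well before the kink transition at $H_k$. McKenzie *et al.* [1] attributed this to magnetic breakdown, using the Falicov–Sievert model [2] for one proposed reconstruction [3]. They calculated the resistance *within* the layers but measured it *across* them, with the current along the field. They pointed out that no classical magnetoresistance is then expected, and left the resemblance between the two unexplained. They also expected, but did not show, that a second proposed Fermi surface would behave similarly.

The aim of this paper is to treat the measured geometry, for any reconstruction. The mechanism is that a Bragg reflection transfers the DW wavevector $\mathbf Q$, which in general has a component along the field. Let $H_0$ be the smallest breakdown field, $\tau$ the scattering time, $\omega_0=eH_0/m^*$ and $x=\omega_0\tau$. Apart from special field directions, identified below, we find the following.

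1. The interlayer resistance $\rho$ approaches its high-field limit $\rho_\infty$ from above. It therefore has a maximum $\rho_{\max}$ at a finite field $H_{\max}$, whatever the reconstruction and the purity.
2. If no reconstructed orbit has a mean interlayer velocity, then for large $x$ the field $H_{\max}$ is of order $H_0/\ln x$ and $\rho_{\max}/\rho_\infty$ is of order $x/\ln^2x$. Otherwise $\rho_{\max}/\rho_\infty$ stays bounded.
3. For the Fermi surface of Ref. [1], with the layers in antiphase, the longitudinal interlayer magnetoresistance lies between 0.94 and 1.21 times the in-plane one.
4. In that case the large peak survives when breakdown is phase coherent.

Several earlier results are close to ours. Nowojewski, Goddard and Blundell [4] reduced the semiclassical interlayer conductivity of this Fermi surface to a $4\times4$ matrix inversion, and Lewin and Analytis [5] applied the method to cuprates. In both papers the reflecting wavevector lies in the plane, so the mechanism is absent in a perpendicular field. Nowojewski and Blundell [6] solved the in-plane problem. It is known that open sheets stop conducting across the layers unless the field has a commensurate direction [3,7]. Kartsovnik *et al.* [8] ascribed the falling resistance to breakdown and proposed a phenomenological model of the quantum oscillations. None of these works contains results 1–4.

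We consider one closed hole orbit per layer, with interlayer dispersion $-2t_\perp\cos(\mathbf k\cdot\mathbf h)$. We work to lowest order in $t_\perp$, with a constant $\tau$ and field-independent gaps. Throughout, $H$ is the field component normal to the layers, $\omega_c=eH/m^*$ and $\epsilon=1/\omega_c\tau$. Points on the unreconstructed orbit are labelled by the cyclotron phase $\varphi\in[0,2\pi)$.

The DW creates finitely many junctions, which cut the orbit into arcs. Junction $j$ joins two points $\varphi_j$ and $\varphi_j'$ whose wavevectors differ by $\mathbf K_j$, and different junctions have no point in common. A hole arriving at either point continues with the breakdown probability $p_j=e^{-H_j/H}$. With probability $q_j=1-p_j$ it is reflected to the other point. We write $\lambda_j=p_j/q_j$.

Let $\boldsymbol\ell$ be the vector along the field that spans one interlayer spacing, so that $\boldsymbol\eta=\mathbf h-\boldsymbol\ell$ lies in the plane. The Lorentz force conserves $\mathbf k\cdot\boldsymbol\ell$, but a reflection changes it by $\pm\chi_j$, where $\chi_j=\mathbf K_j\cdot\boldsymbol\ell$. The interlayer velocity is proportional to the imaginary part of $e^{i\mathbf k\cdot\boldsymbol\ell}v(\varphi)$, with $v=e^{i\boldsymbol\eta\cdot\mathbf k(\varphi)}$. Averaging the Chambers formula over $\mathbf k\cdot\boldsymbol\ell$ gives

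$$
\frac{\sigma}{\sigma_0}=\frac{\epsilon W}{2\pi},\qquad W=\mathrm{Re}\langle v,F\rangle,\qquad \epsilon F-F'=v\ \text{ on each arc}. \tag{1}
$$

Here $\langle f,g\rangle=\int_0^{2\pi}\bar fg\,d\varphi$, $\sigma=1/\rho$, and $\sigma_0=1/\rho_0$ is the zero-field value.

At junction $j$ put $f_1=f(\varphi_j)$ and $f_2=e^{i\chi_j}f(\varphi_j')$. Let the superscripts $-$ and $+$ denote values just before and just after the junction. Then

$$
F_1^-=p_jF_1^++q_jF_2^+,\qquad F_2^-=p_jF_2^++q_jF_1^+ . \tag{2}
$$

We assume that some $\chi_j$ is not a multiple of $2\pi$, and that $J=\langle1,v\rangle/2\pi\neq0$. These conditions exclude the Lebed and Yamaji directions, respectively [9].

Instead of solving these equations for each network, we bound their solution [10]. Call a piecewise smooth $f$ admissible if $f_1+f_2$ is continuous across every junction, and define

$$
A_jf=\tfrac12\big[(f_1-f_2)^++(f_1-f_2)^-\big],\qquad B_jf=\tfrac12\big[(f_1-f_2)^+-(f_1-f_2)^-\big]. \tag{3}
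$$

Equation (2) says that $F$ is admissible and $A_jF=\lambda_jB_jF$. If all $A_jf$ vanish, $f$ obeys Eq. (2) with $p_j=0$ and so follows the reconstructed orbits. If all $B_jf$ vanish, $f$ is continuous on the original orbit. For admissible $f$ and $g$, integration by parts on each arc gives

$$
\langle f,g'\rangle+\langle f',g\rangle=-\sum_j\big(\overline{A_jf}\,B_jg+\overline{B_jf}\,A_jg\big). \tag{4}
$$

We introduce two inner products,

$$
\mathcal E_0(f,g)=\epsilon\langle f,g\rangle+\sum_j\lambda_j\overline{B_jf}\,B_jg,\qquad
\mathcal E_\infty(f,g)=\epsilon\langle f,g\rangle+\sum_j\lambda_j^{-1}\overline{A_jf}\,A_jg, \tag{5}
$$

and abbreviate $\mathcal E(f,f)$ to $\mathcal E(f)$. Equations (1) and (4) give $W=\mathcal E_0(F)=\mathcal E_\infty(F)$. They also give

$$
\langle f,v\rangle-\langle f',F\rangle=
\begin{cases}\mathcal E_0(f,F)&\text{if all }A_jf=0,\\ \mathcal E_\infty(f,F)&\text{if all }B_jf=0.\end{cases} \tag{6}
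$$

To obtain result 1 take $f=1$, for which $B_jf=0$ and $|A_jf|^2=4\sin^2(\chi_j/2)$. Projecting $F$ onto the constants in the inner product $\mathcal E_\infty$ yields the exact relation

$$
\frac{\sigma}{\sigma_0}=\frac{|J|^2}{\Lambda}+\frac{\epsilon}{2\pi}\min_a\mathcal E_\infty(F-a),\qquad
\Lambda=1+\frac{2\omega_c\tau}{\pi}\sum_j\big(e^{H_j/H}-1\big)\sin^2\frac{\chi_j}{2}. \tag{7}
$$

In particular, $\rho/\rho_0\le\Lambda/|J|^2$ at every field.

Now let $H\to\infty$ at fixed $\tau$. From $\epsilon\|F\|^2\le W\le\|v\|\,\|F\|$ we have $\epsilon\|F\|\le\|v\|$ and $W\le2\pi/\epsilon$. Hence $\|F'\|\le2\|v\|$. The jumps of $F$ have size $|B_jF|\le(2\pi/\epsilon\lambda_j)^{1/2}$, which is also bounded. Thus $F$ differs from a constant by a bounded amount. Since $\epsilon$ and $1/\lambda_j$ are $O(1/H)$, the last term in Eq. (7) is $O(H^{-2})$. With $\omega_j=eH_j/m^*$,

$$
\frac{\rho}{\rho_0}=\frac1{|J|^2}\Big[1+\frac2\pi\sum_j\omega_j\tau\Big(1+\frac{H_j}{2H}\Big)\sin^2\frac{\chi_j}2\Big]+O(H^{-2}). \tag{8}
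$$

The $1/H$ term is positive and $\rho_\infty>\rho_0$, which proves result 1.

Result 2 needs three more bounds. The symbol $\lesssim$ will hide constants that depend on the network, the field direction and the ratios $H_j/H_0$, but not on $H$ or $\tau$. Let $\lambda_*=\max_j\lambda_j$.

First, take a smooth $f$ supported inside one arc, with $\langle f,v\rangle\ne0$. Equation (6) gives $|\langle f,v\rangle|\le(\epsilon\|f\|+\|f'\|)\|F\|$. Since $W\ge\epsilon\|F\|^2$,

$$
\rho/\rho_0\lesssim(1+\omega_c\tau)^2 . \tag{9}
$$

Second, call a reconstructed orbit *conducting* if the time average of $e^{i\mathbf k\cdot\mathbf h}$ along it is nonzero. The phases $\pm\chi_j$ met in one period must then add to a multiple of $2\pi$. Let $\bar f$ be the accumulated phase factor on this orbit and zero elsewhere. Then $f'=0$, $A_jf=0$ and $\langle f,v\rangle\neq0$. Equation (6) and the Cauchy–Schwarz inequality give $W\ge|\langle f,v\rangle|^2/\mathcal E_0(f)$, so

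$$
\rho/\rho_0\lesssim1+\lambda_*/\epsilon\qquad\text{(some orbit conducting)}. \tag{10}
$$

Third, suppose that no orbit is conducting. Then $g'=-v$ has an admissible solution with all $A_jg=0$. Indeed, if the total phase of an orbit is not a multiple of $2\pi$, the constant of integration can be chosen so that $g$ matches after one period. If it is a multiple, $g$ matches because the average vanishes. Equation (4) gives $\mathrm{Re}\langle g,v\rangle=0$, and Eq. (6) then gives $W=\mathrm{Re}\,\mathcal E_0(g,F)$. Hence $W\le\mathcal E_0(g)$. As $g$ is independent of $H$ and $\tau$,

$$
\sigma/\sigma_0\lesssim\epsilon(\epsilon+\lambda_*)\qquad\text{(no orbit conducting)}. \tag{11}
$$

Put $L=\ln x$ and $H_+=\max_jH_j$. Note that $\Lambda$ decreases with $H$, and that $\rho_\infty/\rho_0$ is of order $1+x$.

Suppose that no orbit is conducting and $x$ is large. At $H=H_0/L$ we have $\epsilon=L/x$ and $\lambda_*=1/(x-1)$, so Eq. (11) gives $\rho/\rho_0\gtrsim x^2/L^2$. For $H\ge2H_+/L$, Eq. (7) gives $\rho/\rho_0\lesssim x^{3/2}$. The maximum therefore lies below $2H_+/L$. Equation (9) now shows that $\rho_{\max}/\rho_0\lesssim x^2/L^2$ and $H_{\max}\gtrsim H_0/L$.

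If instead some orbit is conducting, then $\rho/\rho_0\lesssim1+x$ at all fields. This follows from Eq. (10) for $H\le H_0$ and from Eq. (7) for $H\ge H_0$. Result 2 is proved. The same method confirms the in-plane peak that Ref. [1] anticipated for compensated pockets [11].

We turn to the Fermi surface used in Ref. [1]. It is a circle with two junctions of breakdown field $H_0$, which cut it at $\varphi=\pm\pi/4$ and $\pm3\pi/4$. The arcs centred on $0$ and $\pi$ form a lens, and the other two form open sheets. Take the field along $\mathbf h$, so that $v=1$ and $\chi=\mathbf Q\cdot\mathbf h$ is the DW phase difference between adjacent layers. Define

$$
\alpha=\pi\epsilon/4,\qquad w=\tanh\alpha,\qquad s=\sin(\chi/2),\qquad c=\cos(\chi/2).
$$

The function $G=\epsilon F$ satisfies $G(\varphi+\pi)=\overline{G(\varphi)}$. On each arc Eq. (1) gives $G_{\rm start}-G_{\rm end}=w(2-G_{\rm start}-G_{\rm end})$. The general solution of Eq. (2) is

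$$
G^\pm(3\pi/4)=e^{i\chi/2}\big[P+X+(1\pm1)X/\lambda\big],\qquad G^\pm(\pi/4)=e^{-i\chi/2}\big[P-X+(1\mp1)X/\lambda\big].
$$

With $X=X_1+iX_2$ and $Z=P+2X/\lambda$, the open arc and the lens arc require

$$
cX+isP=w(cP+isX-1),\qquad X_1+i\,\mathrm{Im}Z=w(c-is-\mathrm{Re}Z-iX_2). \tag{12}
$$

Eliminating $P$ leaves

$$
c(\lambda+w)X_1+s(1+\lambda w)X_2=-\lambda ws^2,\qquad
\frac{sX_1}{w}-cX_2=\frac{sc\,\lambda(1+w^2)}{\lambda(1+w^2)+2w}.
$$

Integrating Eq. (1) over the arcs gives $1-\sigma/\sigma_0=-sX_2/\alpha\lambda$. Hence

$$
1-\frac{\sigma}{\sigma_0}=\frac{ws^2/\alpha}{\lambda w+s^2+c^2w^2}\left[1-\frac{c^2w(1-w^2)}{\lambda(1+w^2)+2w}\right]. \tag{13}
$$

The magnetoresistance vanishes for $\chi=0$, the case tacitly assumed in the argument that none should exist. However, nesting of the interlayer dispersion of the electron sheets favours $\chi=\pi$. Every reflection then reverses the interlayer velocity, and no orbit is conducting. With $\Delta\rho=\rho-\rho_0$, Eq. (13) becomes

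$$
\frac{\rho_0}{\Delta\rho}=\alpha\coth\alpha-1+\frac{\alpha}{e^{H_0/H}-1},\qquad\alpha=\frac{\pi}{4\omega_c\tau}. \tag{14}
$$

This curve has the following features.

(i) It is linear in $H$ at the lowest fields, and quadratic when $\lambda\ll\alpha\ll1$.

(ii) It saturates at $\Delta\rho/\rho_0=R\equiv4\omega_0\tau/\pi$, exactly the in-plane value of Ref. [1].

(iii) It has exactly one maximum. With $y=H_0/H$ and $k(\alpha)=\alpha\coth\alpha$,

$$
R\rho_0/\Delta\rho=R\,[k(y/R)-1]+k(y/2)-y/2 .
$$

Since $k''=2(k-1)/\sinh^2\alpha>0$, this is strictly convex in $y$, and its slope rises from $-1/2$ to $1$.

(iv) A longer $\tau$ raises $\rho_{\max}/\rho_0$, because the right side of Eq. (14) increases with $\alpha$. It also lowers $H_{\max}$, because the slope $k'(y/R)$ decreases with $R$.

For large $R$ the condition for the maximum is $2y/3R\simeq(y-1)e^{-y}$, so

$$
H_{\max}\simeq\frac{H_0}{\ln(3R/2)},\qquad\frac{\rho_{\max}}{\rho_0}\simeq\frac{3R^2}{\ln^2(3R/2)}. \tag{15}
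$$

We can now compare the two current directions. Setting $\xi=\pi/4$ in Eqs. (18) and (20)–(22) of Ref. [6] gives, for current along the open sheets,

$$
\Big(\frac{\rho_0}{\Delta\rho}\Big)_\parallel=\alpha\lambda+\alpha\tanh2\alpha-\frac{\epsilon^2}{1+\epsilon^2}
=\alpha\lambda+\sum_{n=3,5,\dots}\frac{\epsilon^2}{\epsilon^2+n^2}. \tag{16}
$$

The right side of Eq. (14) equals $\alpha\lambda+\sum_{m\ge1}2\epsilon^2/N_m$, where $N_m=\epsilon^2+16m^2$. The pair of terms $n=4m\pm1$ in Eq. (16) equals the $m$th term of this sum multiplied by

$$
\frac{N_m(N_m+1)}{(N_m+1)^2-64m^2}.
$$

Since $0<64m^2\le4N_m$ and $N_m\ge16$, this factor lies between $16/17$ and $272/225$. Therefore, for all $H$, $H_0$ and $\tau$,

$$
\frac{16}{17}\le\frac{(\Delta\rho/\rho_0)_{\rm interlayer}}{(\Delta\rho/\rho_0)_\parallel}\le\frac{272}{225}. \tag{17}
$$

This is result 3. It explains how an in-plane calculation could describe an interlayer measurement.

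It should be asked whether the peak depends on adding probabilities at the junctions, since these salts show quantum oscillations. We therefore treat the same antiphase problem coherently, using Pippard's network of amplitudes [12] and omitting spin.

Let $\kappa$ be the DW phase at the guiding centre. Tunnelling conserves the guiding centre, so it connects $\kappa$ in one layer with $\kappa+\pi$ in the next. At energy $E$, a lens arc and an open arc contribute the factors $z_L=e^{i\Phi_L}$ and $z_O=e^{i\Phi_O}$, where $\Phi_{L,O}=\pi E/2\hbar\omega_c\pm\delta$. The phase $\delta$ is set by the orbit areas and the junction phase, and we treat it as independent of $E$. The amplitudes $l_\pm$ and $o_\pm$ at the starts of the four arcs obey

$$
o_\pm=\sqrt p\,z_Ll_\pm+i\sqrt q\,e^{\pm i\kappa}z_Oo_\pm,\qquad
l_\mp=\sqrt p\,z_Oo_\pm+i\sqrt q\,e^{\mp i\kappa}z_Ll_\pm . \tag{18}
$$

The determinant vanishes when

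$$
\sin(\pi E/\hbar\omega_c)=q\sin2\delta-2\sqrt q\,\cos\Phi_L\cos\kappa . \tag{19}
$$

There is one band $E_n(\kappa)$ per interval $\hbar\omega_c$, on average. Write $E=E_n(\kappa)$ and $E'=E_m(\kappa+\pi)$, and let $n_F$ be the Fermi function. The relaxation-time Kubo formula for tunnelling between two layers [13] is

$$
\frac{\sigma}{\sigma_0}=\hbar\omega_c\sum_{n,m}\int_0^{2\pi}\frac{d\kappa}{2\pi}\,
\frac{n_F(E')-n_F(E)}{E-E'}\,\frac{|\langle n,\kappa|m,\kappa+\pi\rangle|^2}{1+(E-E')^2\tau^2/\hbar^2}. \tag{20}
$$

Let $\tau\to\infty$ at fixed field and nonzero temperature. The Lorentzian becomes $\pi\hbar/\tau$ times a delta function of $E-E'$. We exclude the fields with $\sin2\delta=0$, where some bands are flat [14]. Equation (19) then allows $E=E'$ only at $\kappa=\pm\pi/2$, at the band centres $E_n$ defined by $\sin(\pi E_n/\hbar\omega_c)=q\sin2\delta$.

Put $\Phi_n=\Phi_O(E_n)$, $\zeta=p-2i\sqrt q\sin\Phi_n$ and $M=p+2q\sin^2\Phi_n$. At $\kappa=\pi/2$, Eq. (18) has the solution

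$$
l_+=1,\qquad l_-=\pm\zeta/|\zeta|,\qquad o_\pm=\sqrt p\,z_Ll_\pm/(1\pm\sqrt q\,z_O).
$$

The state at $\kappa=-\pi/2$ follows by exchanging the subscripts $+$ and $-$. We have $\mathrm{Re}\,\bar l_+l_-=\bar o_+o_-=\pm p/|\zeta|$, and the squared norm is $4M/|\zeta|^2$. The overlap of the two states therefore has modulus $p|\zeta|/M$.

At a band centre Eq. (19) can be written as $p\tan\Phi_L=-(1+q)\tan\Phi_O$. Differentiating Eq. (19) and using this relation gives

$$
|\partial_\kappa E_n|=\frac{2\hbar\omega_c}{\pi}\,\frac{p\sqrt q\,|\cos\Phi_n|}{M}.
$$

Each band contributes two crossings, at which $E-E'$ has twice this slope. Hence

$$
\frac{\sigma}{\sigma_0}\simeq\frac{\alpha p}{\sqrt q}\sum_n\hbar\omega_c\,[-n_F'(E_n)]\,
\frac{p^2+4q\sin^2\Phi_n}{(p+2q\sin^2\Phi_n)\,|\cos\Phi_n|}. \tag{21}
$$

This conductivity is independent of $\tau$, since $\sigma_0\propto\tau$. It contains Shubnikov–de Haas oscillations through $n_F'$, and interference oscillations through $\delta$ that survive thermal smearing.

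Define the background $\bar\sigma$ by averaging over the chemical potential. The last fraction in Eq. (21) is at least $p$. At a fixed field the background resistance $1/\bar\sigma$ is therefore at most of order $x\rho_0$ as $x\to\infty$.

At lower fields we average Eq. (20) directly, which gives $\bar\sigma/\sigma_0=\tau^{-1}\int_0^\infty e^{-t/\tau}C(t)\,dt$. Here $C(t)$ is the average of $\frac14\mathrm{Re\,tr}\,(U_\kappa^{-r}U_{\kappa+\pi}^{r})$ over $\kappa$ and the starting point. The matrix $U_\kappa$ is the unitary matrix in Eq. (18) at $E=0$, and $r\le1+2\omega_ct/\pi$ counts the junctions passed.

At $p=0$ there is only one path, so Eq. (14) holds with $\lambda=0$. Restoring $p$ changes $U_\kappa$ by at most $2\sqrt p$ in norm, and so changes $C$ by at most $4r\sqrt p$. Thus

$$
\frac{\bar\sigma}{\sigma_0}\le1-\frac{\tanh\alpha}{\alpha}+4\sqrt p\,\Big(1+\frac1{2\alpha}\Big). \tag{22}
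$$

At $H=H_0/6L$ we have $p=x^{-6}$, and the right side is of order $L^2/x^2$. The background resistance there exceeds its value at any fixed, nonexcluded field by a factor at least of order $x/\ln^2x$. This is result 4. The plateau does depend on incoherence: for $H\gg H_0$, Eq. (21) gives a resistance proportional to $\sqrt H$ times an oscillating factor.

To compare with experiment we use two rough numbers from Ref. [1], $H_{\max}\approx15$ T and $\rho_{\max}\approx10\rho_0$. Equation (14) reproduces them with $R\approx5$ and $H_0\approx27$ T. For $m^*=2.7m_e$ this gives $\tau\approx2$ ps. Reference [1] estimated $60\pm20$ T and $3\pm2$ ps.

These values are an illustration and not a fit. We have not determined $\chi$ or $\boldsymbol\eta$ for these salts, and x-ray data for M = K show a modulation that is incommensurate in all three directions [15]. The stacking matters, since for $\tau\to\infty$ at fixed field Eq. (13) gives

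$$
\frac{\rho}{\rho_\infty}=\frac{H/H_0}{\lambda+\sin^2\chi/4\lambda}. \tag{23}
$$

The second term in the denominator is a short circuit through the lens pockets. The height of the peak in clean samples is therefore a measure of how the DW is stacked.

Our results also bear on the phase diagram. They support the view [1] that the falling resistance below $H_k$ needs no additional phase. They do not support the suggestion that strong breakdown by itself hides the reconstruction above $H_k$. For the circular orbit and an arbitrary field direction, Eq. (8) gives

$$
\frac{\rho_\infty}{\rho_0}=\frac{1+(4\omega_0\tau/\pi)\sin^2(\mathbf Q\cdot\boldsymbol\ell/2)}{J_0^2(k_F|\boldsymbol\eta|)}, \tag{24}
$$

where $J_0$ is a Bessel function. The Lebed dips at $\mathbf Q\cdot\boldsymbol\ell=2\pi n$ thus persist at arbitrarily high field, with a contrast fixed by $\omega_0\tau$. Angular oscillations in the breakdown regime have been studied in another salt [4,16].

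Within this model, the reported absence of the dips above $H_k$ requires $\omega_0\tau$ to be of order one or less there. That agrees with the much reduced gap inferred in Ref. [8]. Any large longitudinal magnetoresistance remaining above $H_k$ must then have another origin, such as the one discussed in Ref. [7].

In conclusion, the momentum that a density wave transfers along the field allows magnetic breakdown to produce a longitudinal interlayer magnetoresistance. Its maximum is generic, and becomes arbitrarily large relative to the plateau precisely when no reconstructed orbit conducts across the layers. For open sheets and lenses with antiphase layers, the curve nearly coincides with the in-plane one and the peak survives quantum coherence.

---

[1] R. H. McKenzie *et al.*, Phys. Rev. B **54**, R8289 (1996); arXiv:cond-mat/9608041.

[2] L. M. Falicov and P. R. Sievert, Phys. Rev. **138**, A88 (1965).

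[3] M. V. Kartsovnik, A. E. Kovalev, and N. D. Kushch, J. Phys. I France **3**, 1187 (1993). See also S. J. Blundell and J. Singleton, Phys. Rev. B **53**, 5609 (1996).

[4] A. Nowojewski, P. A. Goddard, and S. J. Blundell, Phys. Rev. B **77**, 012402 (2008). Our Eq. (2) is their recursion, extended to any network and to a reflecting wavevector with an interlayer component.

[5] S. K. Lewin and J. G. Analytis, arXiv:1507.08635.

[6] A. Nowojewski and S. J. Blundell, arXiv:1009.2494.

[7] P. D. Grigoriev, M. V. Kartsovnik, and W. Biberacher, Phys. Rev. B **86**, 165125 (2012).

[8] M. V. Kartsovnik *et al.*, arXiv:1311.5744.

[9] A. G. Lebed, JETP Lett. **43**, 174 (1986); K. Yamaji, J. Phys. Soc. Jpn. **58**, 1520 (1989).

[10] The bounds are in the spirit of the variational principles for nonreversible Markov processes. See A. Gaudillière and C. Landim, Probab. Theory Relat. Fields **158**, 55 (2014). No result of that paper is needed here.

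[11] Compensated pockets were proposed by S. Uji *et al.*, as described in Ref. [1]. Put $\chi_j=0$ and replace $v$ by the in-plane velocities $v_a$, so that $\sigma_{ab}\propto\epsilon\langle v_a,F_b\rangle$. If all reconstructed orbits are closed, the real-space coordinates along them supply functions $g_a$ with $g_a'=-v_a$ and $A_jg_a=0$. Equation (6) gives $\langle v_a,F_b\rangle=\mathcal E_0(g_a,F_b)-\langle g_a,v_b\rangle$. The last term is antisymmetric and proportional to the signed area of the pockets, so it vanishes under compensation. Every component of $\sigma/\sigma_0$ then obeys Eq. (11) in modulus, while the argument for Eq. (9) bounds the symmetric part below by a constant times $\epsilon^2$ for $\epsilon\le1$. Hence $\rho_{aa}/\rho_0\gtrsim x^2/L^2$ at $H=H_0/L$. As $H\to\infty$, the same step with the unreconstructed orbit and $\mathcal E_\infty$ gives the usual Hall term, of order $\epsilon$, plus $O(\epsilon^2(1+x))$. There $\rho_{aa}/\rho_0\lesssim1+x$.

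[12] A. B. Pippard, Proc. R. Soc. London A **270**, 1 (1962). Coherent and stochastic breakdown are compared by M. I. Kaganov and A. A. Slutskin, Phys. Rep. **98**, 189 (1983).

[13] For the two-layer approach see P. Moses and R. H. McKenzie, Phys. Rev. B **60**, 7998 (1999).

[14] N. Paul, P. J. D. Crowley, T. Devakul, and L. Fu, arXiv:2202.05854.

[15] P. Foury-Leylekian *et al.*, Phys. Rev. B **82**, 134116 (2010).

[16] A. F. Bangura *et al.*, Phys. Rev. B **76**, 052510 (2007).
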